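\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\bl}{\mathsf b}
\newcommand{\rd}{\mathsf r}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Number of phases for bubble coalescence]{Exact number of phases for bubble coalescence in interacting DNA molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Rozikov's two models of bubble coalescence on a Cayley tree of order $k$: interacting DNAs (BCI-DNA) and a condensed DNA (BCC-DNA).

For the first model, up to three translation-invariant Gibbs measures (TIGMs) had been found numerically. We prove that the TIGM is always unique if $k=2,3$. For every $k\ge4$ the number of TIGMs at low temperature is exactly $15$, $3$, $5$ or $1$, according to explicit linear inequalities between the couplings. Only two borderline cases are left out. We also find the exact threshold for the three known measures, and obtain at least $4^q-1$ TIGMs at strong coupling when there are $q$ types of base pairs.

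For the second model we show that a phase transition occurs although the TIGM is unique.
\end{abstract}
\maketitle

\section{Introduction}

When a DNA molecule is heated, its base pairs break and single-stranded regions, called bubbles, appear. Weakly bound (soft) zones open first. Two bubbles merge when the more stable barrier zone between them opens too. For a single molecule this process was studied in \cite{NPA}.

In \cite{Rb} Rozikov placed infinitely many molecules on disjoint paths of a Cayley tree and described their phases by translation-invariant Gibbs measures (TIGMs). In \cite{Rb}, \cite{Rt}, \cite{Kh} critical temperatures were found for models of this kind on the tree of order two; see also \cite{KM}.

In \cite{R22} he introduced the bubble coalescence models for interacting DNAs (BCI-DNA) and for a condensed DNA (BCC-DNA). For the BCI-DNA model with two types of base pairs, the equations for TIGMs were restricted to a symmetric invariant set and solved numerically at one choice of parameters. This gave one solution on trees of order $k\le5$ and three for the larger orders tested. For the BCC-DNA model the TIGM was proved to be unique. An Ising--SOS variant is the subject of \cite{RKM}, whose text we have not been able to consult.

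In \cite{KRK} it is proved that the $N$-state Potts model has $2^N-1$ TIGMs at low temperature; see \cite{BR} for external fields. In \cite{AHKM} Gibbs measures concentrated on a prescribed set of spin values are constructed for gradient models. We borrow from \cite{KRK} and \cite{AHKM} the idea of labelling solutions by sets of spin values. Their theorems do not cover the BCI-DNA model, which has two kinds of edges and a non-symmetric interaction along the molecules.

In this paper we treat the \textbf{full} system of equations for TIGMs, for \textbf{all} $k\geq 2$. Let $J>0$ be the coupling between molecules, and let $J_b<0<J_r$ be the couplings inside a molecule. Our main result (Theorem \ref{main}) is that for $k\ge4$ the number of TIGMs at low temperature is
$$
\begin{array}{rl}
15,&\text{if } J_r<\frac{k-3}2J;\\[1mm]
3,&\text{if } \frac{k-3}2J\le J_r<(k-1)J;\\[1mm]
5,&\text{if } 0<\min\{J_r-(k-1)J,\,|J_b|\}<\frac{k-3}2J;\\[1mm]
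1,&\text{if } \min\{J_r-(k-1)J,\,|J_b|\}>\frac{k-3}2J.
\end{array}
$$
For $k=2,3$ the number is one at every temperature. At the parameters of \cite{R22} we prove the numerical count given there, and show that at least four further measures exist for every $k\ge6$.

Section 2 defines the models. In subsection 3.1 we reduce the equations of the BCI-DNA model, and in 3.2 we count their symmetric solutions for all parameters. Subsection 3.3 constructs other solutions by a degree argument, and 3.4 contains the main theorem. Its biological meaning is discussed in 3.5. Section 4 concerns the BCC-DNA model.

\section{Preliminaries}

The definitions are those of \cite{R22}, written in matrix form.\medskip

{\bf Cayley tree and $\mathbb Z$-paths.} Let $V$ be the vertex set of the tree in which every vertex has $k+1$ neighbors, $k\ge2$. Fix a root, and let $W_n$ and $V_n$ be the sphere and the ball of radius $n$ around it. Label the edges by $1,\dots,k+1$ so that each vertex meets each label once. The edges labelled $1$ or $2$ form disjoint two-sided infinite paths covering $V$. These are the $\mathbb Z$-paths.\medskip

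{\bf Configuration space.} Spins take values in $\Phi=\{\bl,\rd\}\times\{1,\dots,q\}$, $q\ge2$. We put $N=2q$. The color $\bl$ (blue) marks a barrier zone and $\rd$ (red) a soft zone. The second coordinate is the type of the base pair. A DNA is the restriction of a configuration $\sigma\in\Phi^V$ to a $\mathbb Z$-path.\medskip

{\bf The Hamiltonians.} Let $B,R$ be non-negative functions on $\{1,\dots,q\}^2$. At temperature $T>0$ put
$$\theta=e^{J/T}>1,\qquad \zeta=e^{J_b/T}\in(0,1),\qquad \eta=e^{J_r/T}>1 .$$
Define $\Phi\times\Phi$ matrices $P$ and $Q$ by
\begin{equation}\label{PQ}
P_{ij}=\theta^{\delta_{ij}},\qquad Q_{(\bl,l),(\rd,m)}=\eta^{R(l,m)},\qquad Q_{(\rd,l),(\bl,m)}=\zeta^{B(l,m)},
\end{equation}
and $Q_{ij}=1$ if $i,j$ have the same color. The Boltzmann weight $e^{H(\sigma)/T}$ is a product over edges. In the BCI-DNA model an edge from a vertex $v$ to its child $u$ contributes $Q_{\sigma(v)\sigma(u)}$ if it lies on a $\mathbb Z$-path, and $P_{\sigma(v)\sigma(u)}$ otherwise. In the BCC-DNA model every edge contributes $Q_{\sigma(v)\sigma(u)}$. Since $Q$ is not symmetric, the orientation of edges matters. Ours is the one used in the equations of \cite{R22}.

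Except in subsections 3.1 and 3.3, where $B$ and $R$ are arbitrary, we take
\begin{equation}\label{BR}
B(l,m)=R(l,m)=1-\delta_{lm}.
\end{equation}
For $q=2$ this is exactly the case studied in \cite{R22}.

\section{Thermodynamics of the BCI-DNA model}

\subsection{System of equations for constant boundary laws}

Attach a positive vector $z_v\in\mathbb R^\Phi$ to each vertex $v$ other than the root. Consider the distributions on $\Phi^{V_n}$ proportional to the Boltzmann weight in $V_n$ times $\prod_{v\in W_n}z_v(\sigma(v))$. By \cite[Theorem 1]{R22} (see also \cite[Chapter 12]{Ge}), they are compatible iff each $z_v$ is proportional to the coordinatewise product, over the children $u$ of $v$, of the vectors $Qz_u$ or $Pz_u$, according to the type of the edge. They then define a Gibbs measure.

As in \cite{R22}, a \emph{TIGM} is a measure of this form in which $z_v$ depends only on the type of the edge from $v$ to its parent. Write $z_v=p$ if this edge lies on a $\mathbb Z$-path and $z_v=z$ otherwise, where $p,z$ are probability vectors. With $x=Qp$ and $y=Pz$ the equations are
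\begin{equation}\label{sys}
z_i\propto x_i^2y_i^{k-2},\qquad p_i=\nu\, x_iy_i^{k-1},\qquad i\in\Phi,
\end{equation}
where $\nu>0$ is a normalizing constant. The measure is a tree-indexed Markov chain. Its transition probabilities are
$$M_{ij}=Q_{ij}p_j/x_i$$
on $\mathbb Z$-paths and $P_{ij}z_j/y_i$ on the other edges. These determine $p$ and $z$, so different solutions give different measures.

For a real number $y>1$ put
$$\varphi(y)=(y-1)y^{2-k},\qquad w(y)=\sqrt{(y-1)y^k}.$$

\begin{lemma}\label{red}
TIGMs correspond bijectively to the vectors $y\in(1,\infty)^\Phi$ such that, for some $\lambda>0$,
\begin{equation}\label{eq}
\sum_iy_i=\theta+N-1,\qquad \varphi(y_i)=\lambda x_i^2,\qquad\text{where }\ p_i=\frac{w(y_i)}{\sum_jw(y_j)},\quad x=Qp .
\end{equation}
\end{lemma}

\begin{proof}
The relation $y_i=1+(\theta-1)z_i$ identifies positive probability vectors $z$ with the vectors $y\in(1,\infty)^\Phi$ of sum $\theta+N-1$. The first equation of \eqref{sys} becomes $\varphi(y_i)=\lambda x_i^2$. Given this, the second is equivalent to $p_i\propto\sqrt{\varphi(y_i)}\,y_i^{k-1}=w(y_i)$.
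\end{proof}

From now on a \emph{solution} means a solution of \eqref{eq}.

\subsection{Symmetric solutions}

Assume \eqref{BR}. A solution is \emph{symmetric} if $y_i$ depends only on the color of $i$. For $q=2$ these are the solutions on the invariant set of \cite{R22}. Put
$$a=\frac{1+(q-1)\zeta}q<1,\qquad b=\frac{1+(q-1)\eta}q>1,\qquad c=\frac{\theta+q-1}q>1 .$$
A symmetric solution has $y_\bl+y_\rd=c+1$, so it is determined by $s=e^g=y_\rd/y_\bl\in(1/c,c)$. We have $(y_\rd-1)/(y_\bl-1)=(cs-1)/(c-s)$. Define the odd functions
$$A=A(g)=\frac12\log\frac{ce^g-1}{ce^{-g}-1},\qquad U=U(g)=\frac{k-1}2\,g .$$
Then $\sqrt{\varphi(y_\rd)/\varphi(y_\bl)}=e^{A-U}$ and $p_\rd/p_\bl=e^{A+U}$, while $x_\rd/x_\bl=(ap_\bl+p_\rd)/(p_\bl+bp_\rd)$. Hence \eqref{eq} reduces to
\begin{equation}\label{one}
be^{A}-ae^{-A}=2\sinh U,\qquad |g|<\log c .
\end{equation}
Clearly $g=0$ is not a root. With $D=1+c^2-2c\cosh g$ we have $A'=\frac12+\frac{c^2-1}{2D}$. So on $(0,\log c)$ the function $A$ is strictly convex, satisfies $A>g$, and tends to infinity at the right end.

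\begin{lemma}\label{neg}
For every $k\ge2$, equation \eqref{one} has exactly one negative root.
\end{lemma}

\begin{proof}
Replacing $g$ by $-g$, we must solve $ae^A-be^{-A}=2\sinh U$ on $(0,\log c)$. This is the equation
$$A-\tfrac12\log(b/a)-\xi=0,\qquad\text{where }\ \sinh\xi=\sinh U/\sqrt{ab}.$$
Its left side is negative at $0$ and tends to $+\infty$ at $\log c$, so a root exists. At any root $A>\xi$. Also $A>U$, because $ae^A-be^{-A}<2\sinh A$. Since $\tanh$ is increasing and concave on $[0,\infty)$, at any root
$$\xi'=\frac Ug\,\frac{\tanh\xi}{\tanh U}\le\frac{\max\{U,\xi\}}g<\frac Ag<A'.$$
Thus the left side has positive derivative at each root, and there is only one.
\end{proof}

For $s\ge1$ let $E=E(s)$ be the positive root of $bE-a/E=s^{(k-1)/2}-s^{-(k-1)/2}$. For $k\ge4$ put
\begin{equation}\label{cs}
C(s)=\frac{s(E^2-1)}{E^2-s^2},\qquad c_*=\min\{C(s):\ s>1,\ E(s)>s\}.
\end{equation}
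The set in \eqref{cs} contains all large $s$, and it stays away from $1$ because $E(1)<1$. On it $C(s)>s$, and $C\to\infty$ at its boundary points. So the minimum is attained. Since $E$ increases with $k$ and $C$ decreases with $E$, the number $c_*$ decreases with $k$.

\begin{lemma}\label{pos}
For $k=2,3$, equation \eqref{one} has no positive root. For $k\ge4$ it has $0$, $1$ or $2$ positive roots according as $c<c_*$, $c=c_*$ or $c>c_*$.
\end{lemma}

\begin{proof}
If $k\le3$ and $g>0$, then $A>g\ge U$, and the left side of \eqref{one} exceeds $2\sinh A>2\sinh U$.

Let $k\ge4$. Use the variable $X=\cosh g\in(1,\frac12(c+c^{-1}))$. Since $e^{\pm A}=(ce^{\pm g}-1)/\sqrt D$, equation \eqref{one} reads $\Psi(X)=1$, where
$$\Psi=\frac{a+b}2\,\Psi_1+\frac{b-a}2\,\Psi_2,\qquad
\Psi_1=\frac{c\sqrt{X^2-1}}{\sqrt D\,\sinh U},\qquad \Psi_2=\frac{cX-1}{\sqrt D\,\sinh U}.$$
The factorization of the Chebyshev polynomial minus one gives
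$$\sinh^2U=\frac{\cosh((k-1)g)-1}2=2^{k-3}\prod_{j=0}^{k-2}\Big(X-\cos\frac{2\pi j}{k-1}\Big).$$
The function $D$ is affine in $X$. Keeping only the factors $j=0,1$, we obtain
$$-\frac{d^2}{dX^2}\log(D\sinh^2U)>\frac1{(X-1)^2}+\frac1{(X+1)^2}\ge\frac2{X^2-1}>\frac2{(X-1/c)^2}.$$
The last step uses $X-1/c>X-e^{-g}=\sinh g$. The first inequality shows $(\log\Psi_1)''>0$, and the whole chain shows $(\log\Psi_2)''>0$. Hence $\Psi$ is strictly convex. It tends to infinity at both ends of its interval. So there are $0$, $1$ or $2$ roots according as $\min\Psi$ is greater than, equal to or less than $1$.

Finally, $\Psi\le1$ iff $e^A\le E(s)$. As $e^{2A}=s(cs-1)/(c-s)>s^2$, this holds iff $E(s)>s$ and $C(s)\le c$, and the cases of equality correspond. Note that $C(s)\le c$ implies $s<c$. Thus $\min\Psi-1$ has the sign of $c_*-c$.
\end{proof}

\begin{lemma}\label{sign}
Let $p$ be a probability vector and $x=Qp$. If $p_i=f(x_i)$ for all $i$, with $f$ strictly increasing, then $p_i$ depends only on the color of $i$.
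\end{lemma}

\begin{proof}
By \eqref{PQ} and \eqref{BR},
$$x_{\rd l}-x_{\rd m}=(1-\zeta)(p_{\bl l}-p_{\bl m}),\qquad x_{\bl l}-x_{\bl m}=-(\eta-1)(p_{\rd l}-p_{\rd m}).$$
So $p_{\bl l}>p_{\bl m}$ implies $p_{\rd l}>p_{\rd m}$, which implies $p_{\bl l}<p_{\bl m}$. Therefore the blue coordinates are equal, and then so are the red ones.
\end{proof}

For $k=2,3$ both $\varphi$ and $w$ are increasing, so Lemma \ref{sign} applies to every solution. Lemmas \ref{red}--\ref{sign} now give the following.

\begin{thm}\label{sym}
Assume \eqref{BR}, and let $q\ge2$, $\theta>1$, $0<\zeta<1<\eta$.
\begin{itemize}
\item[1.] If $k=2,3$, the BCI-DNA model has exactly one TIGM.
\item[2.] If $k\ge4$, put $\theta_c=qc_*-q+1$. There are exactly one, two or three symmetric TIGMs according as $\theta<\theta_c$, $\theta=\theta_c$ or $\theta>\theta_c$.
\end{itemize}
\end{thm}

\begin{rk}\label{ex}
The parameters of \cite{R22} are $q=2$, $\theta=3$, $\zeta=0.5$, $\eta=1.05$, so $a=0.75$, $b=1.025$, $c=2$. For $k=6$ and $s=1.2^2$ we have $E>2.3$, whence $C(s)<1.93<c$. For $k=5$,
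$$\Psi=\frac{3.55\sinh g+0.275(2X-1)}{4X\sqrt{5-4X}\,\sinh g}>1,$$
because $X\sqrt{5-4X}\le1$ and $2X-1\ge\sqrt3\sinh g$. By monotonicity in $k$, there is exactly one symmetric TIGM for $k\le5$ and exactly three for every $k\ge6$. This proves the numerical observation of \cite{R22}.
\end{rk}

\subsection{Solutions labelled by sets of spin values}

Let $k\ge4$, and let $B,R\ge0$ be arbitrary. We also allow $\zeta=1$ and $\eta=1$. Put
$$y_*=\frac{k-2}{k-3},\qquad \varphi_*=\varphi(y_*)\in\Big(\frac1{e(k-2)},\,\frac14\Big],\qquad \gamma=\frac{k-3}{k+1},\qquad Y=1+\frac{\theta-1}N .$$
The function $\varphi$ increases on $(1,y_*]$, decreases on $[y_*,\infty)$, and tends to $0$ at both ends. We say that $y$ is of \emph{class} $S\subset\Phi$ if $y_i>y_*$ for $i\in S$ and $y_i<y_*$ for $i\notin S$. The function
$$\chi(y)=\frac{d\log\sqrt{\varphi}}{d\log w}=\frac{k-2-(k-3)y}{(k+1)y-k}$$
decreases from $1$ to $-\gamma$ on $(1,\infty)$. Hence every solution satisfies
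\begin{equation}\label{slope}
x_j/x_i<(p_i/p_j)^\gamma\qquad\text{whenever } y_i>y_j .
\end{equation}
Suppose $Y>y_*$, and let $y_{i_0}$ be a largest coordinate of a solution. Then $y_{i_0}\ge Y\ge\theta/N$, so no solution has class $\emptyset$. Since $Q_{ii}=1$, we also have
\begin{equation}\label{basic}
x_{i_0}\ge p_{i_0}\ge\frac1N,\qquad \nu\le Y^{1-k},\qquad \varphi(y_i)\le\Big(\frac{x_i}{x_{i_0}}\Big)^2\varphi(Y).
\end{equation}
If $y_i\ge y_*$, then $\varphi(y_i)\ge\varphi(y_{i_0})$, and so $x_i\ge1/N$.

Take $\omega_i=\log w(y_i)\in\mathbb R$ as coordinates. Solutions correspond to the zeros $(\omega,\kappa)\in\mathbb R^N\times\mathbb R$ of the map $F$ with components
$$\kappa+\log\sum_jQ_{ij}e^{\omega_j}-\tfrac12\log\varphi(y_i)\quad(i\in\Phi),\qquad \sum_jy_j-(\theta+N-1).$$
Let $\mathcal A=M-\operatorname{diag}(\chi(y_i))$, and let $\pi$ be the probability vector with
$$\pi_j\propto\frac{dy_j}{d\omega_j}=\frac{2y_j(y_j-1)}{(k+1)y_j-k}.$$
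The Jacobian of $F$ is a negative multiple of
\begin{equation}\label{Delta}
\Delta=-\det\begin{pmatrix}\mathcal A&\one\\ \pi^{\top}&0\end{pmatrix}=\pi^{\top}\operatorname{adj}(\mathcal A)\one ,
\end{equation}
where $\one$ is the column of ones.

Let $\deg_S$ be minus the Brouwer degree of $F$ on the open set where $y$ is of class $S$. We use three standard facts \cite[Chapter 1]{De}. The degree is constant along a homotopy whose zeros stay bounded and avoid the boundary. A non-zero degree forces a zero. If $\Delta\ne0$ at all solutions of class $S$, then $\deg_S$ is the sum of the signs of $\Delta$ at these solutions.

Below we consider sequences of parameters and solutions, with $k$ and $q$ fixed, and pass to subsequences when needed. We write $f\lesssim f'$ for $f=O(f')$, and $f\asymp f'$ if also $f'\lesssim f$. The principal submatrix of $M$ indexed by $S$ is $M_S$.

\begin{lemma}\label{lim}
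Consider solutions of class $S$ with $\theta\to\infty$,
\begin{equation}\label{hyp}
\max_i\varphi(y_i)\to0\qquad\text{and}\qquad \nu\cdot\max_{i,j}Q_{ij}\cdot\max_ix_i\to0 .
\end{equation}
Then $p_j\to0$ and $M_{ij}\to0$ for $i\in S$, $j\notin S$, the eigenvalues of $M_{\Phi\setminus S}$ tend to $0$, and
$$\Delta=(-1)^{|S|}\,\frac{\det(\gamma I+M_S)}{1+\gamma}+o(1).$$
\end{lemma}

\begin{proof}
We may assume that $M$ and $\pi$ converge. For $i\in S$ we have $y_i\to\infty$ and $\chi(y_i)\to-\gamma$. For $j\notin S$ we have $y_j\to1$, $\chi(y_j)\to1$ and $\pi_j\to0$. From $p_j=\nu x_jy_j^{k-1}$ and $x_i\ge1/N$ we get $p_j\to0$ and $M_{ij}\to0$.

The matrix $M_{\Phi\setminus S}$ is similar to the matrix with entries $Q_{lj}p_j/x_j=\nu Q_{lj}y_j^{k-1}$, $l,j\notin S$. These entries tend to $0$ by \eqref{hyp}, since the blue coordinates of $x$ are at least $1$.

Thus the limit of the matrix in \eqref{Delta} is block triangular, and the block indexed by $\Phi\setminus S$ has determinant $(-1)^{N-|S|}=(-1)^{|S|}$. In the limit $M_S$ is stochastic, so $(1+\gamma)\operatorname{adj}(\gamma I+M_S)\one=\det(\gamma I+M_S)\one$. The formula follows.
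\end{proof}

\begin{lemma}\label{deg}
Let $Y>y_*$ and $S\ne\emptyset$. Suppose that, at fixed $\theta$, the point $(\zeta,\eta)$ can be joined to $(1,1)$ by a path on which no solution lies on the boundary of class $S$. Then $\deg_S=(-1)^{|S|}$.
\end{lemma}

\begin{proof}
We have $Y\le y_{i_0}\le\theta$. So on a compact set of parameters $\lambda=\varphi(y_{i_0})/x_{i_0}^2$ is bounded away from $0$ and $\infty$, and the $y_i$ are bounded away from $1$. Hence the zeros of $F$ stay bounded, and we may assume $\zeta=\eta=1$.

Now all $Q_{ij}$ and $x_i$ equal $1$; this is the Potts equation of \cite{KRK}. Every solution has $\varphi(y_i)=\lambda\le\varphi(Y)<\varphi_*$, so increasing $\theta$ does not change the degree. Let $y_-(\lambda)<y_+(\lambda)$ be the roots of $\varphi=\lambda$. Solutions of class $S$ are given by
$$|S|\,y_+(\lambda)+(N-|S|)\,y_-(\lambda)=\theta+N-1 .$$
As $\lambda\to0$ we have $y_+\to\infty$, $y_+'\to-\infty$ and $y_-'\to1$. So for large $\theta$ there is exactly one such solution. Its matrix $M_S$ tends to a stochastic matrix of rank one, and $\det(\gamma I+M_S)\to(1+\gamma)\gamma^{|S|-1}>0$. Lemma \ref{lim} completes the proof.
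\end{proof}

\begin{thm}\label{gen}
Let $k\ge4$, $q\ge2$, let $B,R\ge0$ be arbitrary, and put $K=\max Q_{ij}/\min Q_{ij}$.
\begin{itemize}
\item[1.] If $Y>y_*$ and $K^2\varphi(Y)<\varphi_*$, there are at least $4^q-1$ TIGMs. For fixed $Q$ this condition holds for each $k\ge4$ if $\theta$ is large, and for each $\theta>1$ if $k$ is large.
\item[2.] If $Q$ is fixed and $k\ge4K$, there are exactly $4^q-1$ TIGMs for all large $\theta$.
\end{itemize}
\end{thm}

\begin{proof}
1. The ratio $K$ does not increase along the segment from $(\zeta,\eta)$ to $(1,1)$. On this segment \eqref{basic} gives $\varphi(y_i)\le K^2\varphi(Y)<\varphi_*$, so no coordinate equals $y_*$. By Lemma \ref{deg}, each of the $2^N-1$ classes $S\ne\emptyset$ contains a solution. The last assertion holds because $\varphi(Y)\to0$ as $\theta\to\infty$, and exponentially fast as $k\to\infty$.

2. As $\theta\to\infty$, \eqref{hyp} follows from \eqref{basic}. Any limit of $M_S$ is stochastic and satisfies $M_{ij}\ge p_j/K$, with $\sum_{j\in S}p_j=1$. So its eigenvalues other than $1$ have modulus at most $1-1/K<\gamma$, and $\det(\gamma I+M_S)>0$. By Lemma \ref{lim}, for large $\theta$ every solution of class $S$ contributes $(-1)^{|S|}$ to $\deg_S=(-1)^{|S|}$. Hence there is exactly one.
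\end{proof}

\begin{rk}
Take the parameters of Remark \ref{ex} and $k\ge6$, so that $y_*\le4/3$. A solution in the closure of class $\{i\}$ has $y_i\ge2$, and $p_j\le w(4/3)/w(2)<0.2$ for $j\ne i$. Thus $x_i\ge0.9$, $x_j\le1.05$ and $\varphi(y_j)\le(1.05/0.9)^22^{2-k}<\varphi_*$. These bounds persist on the segment to $(1,1)$. Lemma \ref{deg} gives four non-symmetric solutions, so there are at least seven TIGMs. For $k\ge13$, Theorem \ref{gen} with $K=2.1$ and $Y=1.5$ gives at least fifteen.
\end{rk}

\subsection{All solutions at low temperature}

Let $k\ge4$, $q=2$, and assume \eqref{BR}. Number the spins as $1=(\bl,1)$, $2=(\bl,2)$, $3=(\rd,1)$, $4=(\rd,2)$. With $\alpha=\eta-1$ and $\beta=1-\zeta$ we have
$$Q=\begin{pmatrix}1&1&1&\eta\\1&1&\eta&1\\1&\zeta&1&1\\ \zeta&1&1&1\end{pmatrix},\qquad
\begin{array}{ll}x_1=1+\alpha p_4,& x_2=1+\alpha p_3,\\[1mm] x_3=1-\beta p_2,& x_4=1-\beta p_1.\end{array}$$
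The permutation $(1\,2)(3\,4)$ maps solutions to solutions and preserves $\Delta$. The first lemma replaces the condition $k\ge4K$.

\begin{lemma}\label{det}
If $\alpha,\beta>0$, every solution of class $S\neq\emptyset$ satisfies $\det(\gamma I+M_S)\ge\gamma^{|S|}$.
\end{lemma}

\begin{proof}
Put $d_i=\gamma x_i/p_i$ and $Z=\operatorname{diag}(d_i)_{i\in S}+Q_S-\one\one^\top$. The matrix $Z$ is block diagonal. Each block is either a number $d_i$, or
$$\begin{pmatrix}d_i&\alpha\\-\beta&d_j\end{pmatrix}\qquad\text{with }(i,j)=(1,4)\text{ or }(2,3).$$
So $\det Z\ge\prod_{i\in S}d_i$. We have
$$\det(\gamma I+M_S)=\det(Z+\one\one^\top)\prod_{i\in S}\frac{p_i}{x_i}=(1+\one^\top Z^{-1}\one)\det Z\prod_{i\in S}\frac{p_i}{x_i},$$
and it suffices to show $\one^\top Z^{-1}\one\ge0$. A $2\times2$ block contributes $(d_i+d_j-\alpha+\beta)/(d_id_j+\alpha\beta)$, so it is enough to check $d_i>\alpha$ for such a block.

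Let $1,4\in S$. Since $x_1>1>x_4$, we have $y_1<y_4$. Then \eqref{slope} gives $p_1<p_4x_1^{-1/\gamma}$. By Bernoulli's inequality,
$$\alpha p_1<(x_1-1)x_1^{-1/\gamma}\le\gamma\le\gamma x_1 .$$
Thus $d_1>\alpha$. The pair $(2,3)$ is symmetric.
\end{proof}

\begin{lemma}\label{nored}
If $\theta$ is large enough and $\eta^2\ge\theta^{k-3}$, every solution has $y_3,y_4<y_*$.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, there are solutions with $\theta\to\infty$ and $y_3\ge\max\{y_4,y_*\}$. Since $x_1,x_2>x_3$, we have $y_1,y_2<y_3$. Put $\tau=y_3/(\theta+3)\in[\frac14,1)$. As $w(y)/y$ is increasing, $p_3\ge\tau$. Therefore
$$\varphi(y_2)=(x_2/x_3)^2\varphi(y_3)\ge\alpha^2\tau^2\varphi(y_3)\ge(1+o(1))\tau^{5-k}\ge(1+o(1))\tau .$$
So $y_2$ is bounded, and then $\tau\ge\frac13+o(1)$. This contradicts $\varphi_*\le\frac14$.
\end{proof}

For the remaining solutions we use the notation
$$\mu=\alpha\theta^{1-k},\qquad \rho=\frac{\mu}{1+\mu\zeta},\qquad t=\frac{p_2}{p_1},\qquad r=\frac{x_2}{x_1}.$$

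\begin{lemma}\label{blue}
Let $\theta\to\infty$, with $\eta\ge1$ and $\zeta\in(0,1]$ varying arbitrarily. Consider solutions with $y_3,y_4\le y_*$ and $y_1\ge y_2$. Then $y_1\asymp\theta$, $y_3,y_4\to1$, and
\begin{equation}\label{phi2}
\varphi(y_2)\asymp r^2\theta^{3-k},\qquad 1\le r\lesssim1+\rho .
\end{equation}
If $\alpha>0$, then $\alpha\nu\asymp\mu/x_1$, $\ x_1(x_1-1)\asymp\mu x_4$, and
\begin{equation}\label{key}
r-1=(1+o(1))\,\frac{\beta p_1(1-t)}{(\alpha\nu)^{-1}+x_4}\asymp\frac{\beta(1-t)}{\rho^{-1}+t}.
\end{equation}
\end{lemma}

\begin{proof}
The largest coordinate is $y_1\asymp\theta$, so $p_1\ge\frac14$ and $\varphi(y_2)=r^2\varphi(y_1)\asymp r^2\theta^{3-k}$. Since $x_3,x_4\le1\le x_1$, we have $\lambda\to0$ and $y_3,y_4\to1$. Also $y_3,y_4\le y_2$: this is clear if $y_2\ge y_*$, and otherwise follows from $x_3,x_4\le x_2$. Hence $p_3,p_4\le p_2$, and
$$x_4=\zeta p_1+p_2+p_3+p_4\asymp\zeta+t .$$
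If $\alpha=0$, then $r=1$ and we are done. Let $\alpha>0$.

For $j=3,4$ we have $p_j=\nu x_j\,y_-(\lambda x_j^2)^{k-1}$. The derivative of $u\mapsto u\,y_-(\lambda u^2)^{k-1}$ tends to $1$ uniformly on $[0,1]$ as $\lambda\to0$. So $p_j=(1+o(1))\nu x_j\to0$, and
$$x_2-x_1=\alpha(p_3-p_4)=(1+o(1))\alpha\nu(x_3-x_4)=(1+o(1))\alpha\nu\beta p_1(1-t).$$
Dividing by $x_1=1+(1+o(1))\alpha\nu x_4$ gives the equality in \eqref{key}.

Next, $\nu=p_1/(x_1y_1^{k-1})$ gives $\alpha\nu\asymp\mu/x_1$, and so $x_1(x_1-1)\asymp\mu x_4$. In particular $1\le x_1\lesssim1+\mu x_4$. Therefore
$$(\alpha\nu)^{-1}+x_4\asymp\mu^{-1}+x_4\asymp\rho^{-1}+t .$$
This proves \eqref{key}, which implies the bounds on $r$.
\end{proof}

\begin{lemma}\label{strong}
In the setting of Lemma \ref{blue}, suppose also that $\mu\to\infty$ and $\zeta\to0$.
\begin{itemize}
\item[1.] If $y_1=y_2$, then $M_{14},M_{42},M_{23},M_{31}\to1$ and $\Delta\to2(\gamma-1)<0$.
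\item[2.] If $y_1>y_2$, then $\varphi(y_2)\asymp\rho^2\theta^{3-k}$ and $\Delta=-(1+M_{14})\chi(y_2)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Here $p_1,p_2,x_3,x_4\to\frac12$, and $x_2=x_1\asymp\sqrt\mu\to\infty$. This gives the limit of $M$. Thus $\pi\to(\frac12,\frac12,0,0)$ and
$$\mathcal A\to\begin{pmatrix}\gamma&0&0&1\\0&\gamma&1&0\\1&0&-1&0\\0&1&0&-1\end{pmatrix}.$$
The limit has determinant $\gamma^2-1$, and the first two coordinates of $\mathcal A^{-1}\one$ tend to $2/(1+\gamma)$. By \eqref{Delta}, $\Delta\to2(\gamma-1)$.

2. Now $t<1$, and \eqref{slope} gives $r<t^{-\gamma}$. We first show that $t\to0$. If $t$ is bounded below along a subsequence, then $x_4=(1+o(1))p_2\asymp1$ and $(\alpha\nu)^{-1}\asymp\mu^{-1/2}\to0$. By \eqref{key},
$$(1+o(1))\frac{1-t}t=r-1<t^{-\gamma}-1\le\gamma\,\frac{1-t}t ,$$
which is impossible as $\gamma<1$. So $t\to0$. Since $\rho\to\infty$, \eqref{key} gives $r\asymp(\rho^{-1}+t)^{-1}$. But $rt<t^{1-\gamma}\to0$, so $\rho t\to0$ and $r\asymp\rho$. The estimate of $\varphi(y_2)$ follows from \eqref{phi2}.

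From $t\to0$ we get $y_2/y_1\to0$, so both $p$ and $\pi$ tend to $(1,0,0,0)$. Also $x_3\to1$ and $M_{44}=\nu y_4^{k-1}\to0$. By Cramer's rule,
$$\Delta=\det\begin{pmatrix}1&0&0&M_{14}\\1&-\chi(y_2)&M_{23}&0\\1&0&-1&0\\1&M_{42}&M_{43}&-1\end{pmatrix}+o(1).$$
We have $M_{14}\lesssim\min\{1,\mu x_4\}$, $\ M_{43}\le M_{42}\le t/x_4$ and $x_4\gtrsim\zeta$. Hence
$$M_{14}M_{43}\le M_{14}M_{42}\lesssim t\min\{\zeta^{-1},\mu\}\lesssim\rho t\to0 .$$
Add $M_{14}$ times the last row to the first. The first row becomes $(1+M_{14},0,0,0)+o(1)$, and the complementary minor equals $-\chi(y_2)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $q=2$, $k\ge4$, and assume \eqref{BR}. For $J>0$ and $J_b<0<J_r$ put
$$h=\frac{k-3}2\,J,\qquad G=\min\{J_r-(k-1)J,\ |J_b|\}.$$
In each of the following cases there is $T_0>0$ such that, for $T<T_0$, the BCI-DNA model has exactly the stated number of TIGMs:
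\begin{itemize}
\item[(a)] fifteen, if $J_r<h$;
\item[(b)] three, if $h\le J_r<(k-1)J$;
\item[(c)] five, if $0<G<h$;
\item[(d)] one, if $G>h$.
\end{itemize}
Moreover, there is $\varepsilon_k>0$, depending only on $k$, such that the number is fifteen whenever $\eta^2<\varepsilon_k\theta^{k-3}$, for all $\zeta\in(0,1)$.
\end{thm}

\begin{proof}
{\bf Case (a).} It suffices to prove the last assertion. Take any sequence of parameters with $\eta^2\theta^{3-k}\to0$. On the segment from $(\zeta,\eta)$ to $(1,1)$ we have $x_i\le\eta$, so \eqref{basic} gives
$$\varphi(y_i)\le16\eta^2(4/\theta)^{k-3}\to0,\qquad \nu\eta^2\to0 .$$
Thus eventually no coordinate equals $y_*$, and $\deg_S=(-1)^{|S|}$ for all $S\ne\emptyset$ by Lemma \ref{deg}. By Lemmas \ref{lim} and \ref{det}, eventually $\Delta$ has sign $(-1)^{|S|}$ at every solution of class $S$. So each of the fifteen classes contains exactly one solution.

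In the other cases $\eta^2\ge\theta^{k-3}$. By Lemma \ref{nored}, for small $T$ every solution has $y_3,y_4<y_*$. So Lemma \ref{blue} applies to it, after the permutation $(1\,2)(3\,4)$ if necessary. If $y_1=y_2$, then $x_3=x_4$ and $y_3=y_4<y_1$. By Lemma \ref{neg} there is exactly one such solution. We denote it by $y^\circ$. It has class $\{1,2\}$.

In cases (b) and (c) we have $\rho^2\theta^{3-k}\to0$ as $T\to0$. Indeed, $\rho\le\mu\to0$ in (b), and $\rho\asymp e^{G/T}$ whenever $G>0$. Deform the parameters by first decreasing $\eta$ to $1$ and then increasing $\zeta$ to $1$. Along this path $\rho$ does not increase. By Lemma \ref{blue}, for small $T$ no solution on the path with $y_3,y_4\le y_*$ has a coordinate equal to $y_*$. So at the original parameters every solution has class $\{1\}$, $\{2\}$ or $\{1,2\}$, and Lemma \ref{deg} gives
\begin{equation}\label{degs}
\deg_{\{1\}}=\deg_{\{2\}}=-1,\qquad \deg_{\{1,2\}}=1 .
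\end{equation}

{\bf Case (b).} Since $\mu\to0$, Lemma \ref{blue} shows that $x$ is bounded and $\max_i\varphi(y_i)\to0$. Also $\nu\eta\lesssim\theta^{1-k}+\mu\to0$. So \eqref{hyp} holds. By Lemmas \ref{lim} and \ref{det} and by \eqref{degs}, each of the three classes contains exactly one solution.

{\bf Case (c).} Now Lemma \ref{strong} applies, and $\varphi(y_1),\varphi(y_2)\to0$. In class $\{1\}$ we have $\chi(y_2)\to1$, so $\Delta<0$ for small $T$. By \eqref{degs} this class contains exactly one solution, and by symmetry so does class $\{2\}$.

In class $\{1,2\}$ we have $\chi(y_1),\chi(y_2)\to-\gamma$. So $\Delta>0$ at every solution other than $y^\circ$, while $\Delta<0$ at $y^\circ$. Since the degree is $1$, there are exactly two solutions besides $y^\circ$. The total is five.

{\bf Case (d).} Lemma \ref{strong} applies and $\rho^2\theta^{3-k}\to\infty$. Solutions with $y_1>y_2$ would have $\varphi(y_2)\to\infty$, which is impossible. By symmetry $y_2>y_1$ is impossible too. So for small $T$ the only solution is $y^\circ$.
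\end{proof}

\begin{rk}
The theorem covers all couplings except those with $G=0$ or $G=h$. The proof does not give explicit values of $T_0$ and $\varepsilon_k$. At intermediate temperatures we have an exact count only of the symmetric TIGMs. We do not decide which of the measures are extreme.
\end{rk}

\subsection{Biological interpretations}

As in \cite{R22}, we describe a TIGM by the stationary distributions of its two transition matrices. For junctions between molecules the chain $P_{ij}z_j/y_i$ is reversible, with stationary weights proportional to $y_i(y_i-1)$. Along a molecule the matrix is $M$. In cases (a) and (b), Lemma \ref{lim} shows that for the solution of class $S$ both stationary distributions concentrate on $S$ as $T\to0$.\medskip

{\bf Case (a): Coexistence.} Three measures, those with $S\subset\{1,2\}$, describe molecules made almost entirely of barrier zones. Three measures, those with $S\subset\{3,4\}$, describe bubble coalescence. In each triple one measure is symmetric and the other two select one type of base pair. In the nine remaining measures the most probable state of a junction is soft, because $x_1,x_2>x_3,x_4$.\medskip

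{\bf Case (b): No bubble coalescence.} Only the three barrier measures remain.\medskip

{\bf Cases (c) and (d): Alternating zones.} In every TIGM the junctions lie in barrier zones with stationary probability tending to one. For the symmetric measure, $M$ tends to the cycle $1\to4\to2\to3\to1$ by Lemma \ref{strong}. So barrier and soft sites alternate along a molecule.\medskip

Thus a TIGM in which soft zones dominate both the molecules and their junctions exists at all low temperatures if and only if $2J_r<(k-3)J$. The necessity follows from Lemma \ref{nored}, so it also holds in the two borderline cases.

\section{BCC-DNA model}

Here the compatibility condition is $z_v\propto\prod_uQz_u$, the product being over the children of $v$. Assume \eqref{BR}, take $a,b$ from subsection 3.2, and put
$$f(t)=\Big(\frac{a+t}{1+bt}\Big)^k .$$
If the vectors at all children depend only on the color, with red-to-blue ratio $t$, then the parent has ratio $f(t)$.

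Part 1 below extends the uniqueness theorem of \cite{R22} from $q=2$ to all $q$, by essentially the same argument. Part 2 uses the classical argument for the antiferromagnetic Ising model (see \cite[Chapter 12]{Ge}).

\begin{thm}
Let $q\ge2$, $k\ge2$, $J_b<0<J_r$, and assume \eqref{BR}.
\begin{itemize}
\item[1.] The BCC-DNA model has exactly one TIGM at every temperature.
\item[2.] At all sufficiently low temperatures it has at least two other Gibbs measures, whose boundary laws have period two in the distance from the root.
\end{itemize}
\end{thm}

\begin{proof}
1. A constant solution satisfies $p_i\propto x_i^k$. By Lemma \ref{sign} it depends only on the color, so its ratio solves $t=f(t)$. With $t=u^k$ this is $bu^{k+1}-u^k+u=a$. The left side vanishes at $0$ and is strictly increasing, because $ku^{k-1}\le(k-1)u^k+1$. So there is exactly one root $t_*$.

2. As $T\to0$ we have $a\to1/q$ and $b\to\infty$, so $f$ is decreasing. From $t_*<1$ and $t_*(1+bt_*)^k=(a+t_*)^k$ we get first $t_*\to0$ and then $bt_*\to\infty$. Hence
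$$f'(t_*)=-\frac{k(ab-1)t_*}{(a+t_*)(1+bt_*)}\to-k .$$
So $(f\circ f)'(t_*)>1$ for small $T$. Since $f(f(0))>0$, the map $f\circ f$ has a fixed point $t_0\in(0,t_*)$, and $t_1=f(t_0)>t_*$. Put the ratio $t_0$ on even levels and $t_1$ on odd levels, or conversely. This gives two solutions of the compatibility condition. Their transition matrices differ from each other and from that of the TIGM.
\end{proof}

\end{document}
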